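\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Bag}{\mathcal{B}_{\mathrm f}}
\newcommand{\fpair}[1]{\langle #1\rangle}
\newcommand{\bang}{\mathord{!}}

\title[Efficient Coalgebraic Partition Refinement: A Short Proof]{Efficient Coalgebraic Partition Refinement:\\ A Short Proof}
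\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wißmann, Dorsch, Milius and Schröder have shown that a finite coalgebra with $n$ states and $m$ edges can be minimized under behavioural equivalence in time $\CO((m+n)\cdot\log n)$, provided that its type functor is zippable and has a linear-time refinement interface. We give a short, self-contained proof of this theorem under the same hypotheses. Correctness rests on one application of the definition of zippability to a set of blocks. The run-time is bounded by a single potential function, which pays both for scanning edges and for sorting, once sorting is done by a mergesort that fuses equal keys. The proof needs no categorical algorithm, no compatibility condition on the selection of blocks, no majority candidates and no count of middle blocks.
\end{abstract}

\maketitle

\section{Introduction}

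To minimize a state-based system, one has to find out which of its states behave alike. \emph{Partition refinement} does this by placing all states in one block and splitting blocks until the transition structure gives no reason to split further.

The fastest algorithms of this kind use Hopcroft's rule~\cite{Hop71} of processing only the smaller part of a block that has been split. Paige and Tarjan~\cite{PT87} carried the rule over from automata to transition systems, by means of two nested partitions and counters shared between edges. In weighted systems a block can fall into many pieces at once. Finding the pieces requires sorting, which threatens a second logarithmic factor. Derisavi, Hermanns and Sanders~\cite{DHS03} avoid this factor with splay trees. Valmari and Franceschinis~\cite{VF10} avoid it by setting aside a \emph{possible majority candidate} before sorting.

Wißmann, Dorsch, Milius and Schröder~\cite{DMSW17,WDMS20} unified these results in the setting of universal coalgebra~\cite{Rut00}, where the type of a system is a functor. Their main theorem~\cite[Theorem~7.16]{WDMS20} gives the run-time $\CO((m+n)\cdot\log n)$ for every \emph{zippable} set functor with a linear-time \emph{refinement interface}. It has since been extended to more expensive interfaces~\cite{WDMS21} and applied to the construction of distinguishing formulae~\cite{WMS22}.

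Two related lines of work have simpler arguments but do not yield this theorem. König, Mika-Michalski and Schröder~\cite{KMS20} prove a slower algorithm correct under a stronger hypothesis on the functor. Jacobs and Wißmann~\cite{JW23} treat all computable functors, typically at the price of an extra factor of the maximal out-degree; Sanada et al.~\cite{SKKMH24} give a fibrational account of that approach.

In this paper we prove the theorem of~\cite{WDMS20} by a shorter route. The original proof has two laborious parts, and we replace both.
\begin{enumerate}
\item Correctness is obtained in~\cite[Sections~4 and~5]{WDMS20} from an algorithm on a general category, which accumulates observations in a growing product. To make it incremental, one characterizes when a union of kernels is a kernel, derives a factorization through a coproduct, and verifies that the selection of blocks satisfies the resulting condition. We observe that after each step the set of blocks is already the required coproduct: it consists of the untouched blocks and the two new ones. The definition of zippability applies to it directly (Lemma~\ref{lem:zip}).
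\item The cost of sorting is bounded in~\cite[Lemma~7.14]{WDMS20} by a separate global argument, which uses majority candidates and the interface axioms to charge `middle blocks' to edges. We sort by a mergesort that fuses equal keys. Its cost is linear plus the decrease in the logarithms of the block sizes. This is also the quantity behind Hopcroft's rule, so one potential pays for the whole run (Theorem~\ref{thm:main}), and the analysis of sorting no longer involves the functor or the edges.
\end{enumerate}

The notions of zippability and refinement interface, the algorithm, and its use of shared cells are taken from~\cite{WDMS20}, which builds on~\cite{PT87}. Applying an injectivity hypothesis directly to a set of blocks is in the spirit of~\cite{KMS20}. The mergesort and its bound are due to Munro and Spira~\cite{MS76}. The idea of paying for the splitting of a block by an entropy bound goes back to the splay tree analysis in~\cite{DHS03}, and an entropy form of Hopcroft's rule appears in~\cite{SKKMH24}. Our contribution is the proof assembled from these ingredients. It does not rely on any cited result.

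\subsection*{Overview of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:incr} states the algorithm in terms of partitions and proves it correct. Section~\ref{sec:interface} recalls refinement interfaces. Section~\ref{sec:efficient} implements the algorithm and bounds its run-time; a final remark there covers the original implementation with majority candidates as well.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equivalence Relations and Partitions}
We write $g\cdot f$ for composition, $\fpair{f,g}$ for the map $x\mapsto(f(x),g(x))$, $+$ for disjoint union, and $\bang$ for a map into the singleton set~$1$. Logarithms are to base~$2$. The \emph{kernel} of a map $f$ is $\ker f=\{(x,x')\mid f(x)=f(x')\}$, so that $\ker\fpair{f,g}=\ker f\cap\ker g$. An equivalence relation $Q$ on a set $X$ has \emph{blocks} $[x]_Q$, which form the partition $X/Q$, and a quotient map $\kappa_Q\colon X\to X/Q$. For $S\subseteq C\subseteq X$ we define
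\[
  \chi_S^C\colon X\to 3=\{0,1,2\},\qquad
  \chi_S^C(x)=\begin{cases}
    2&\text{if }x\in S,\\
    1&\text{if }x\in C\setminus S,\\
    0&\text{if }x\in X\setminus C.
  \end{cases}
\]

\subsection{Coalgebra}
Fix a functor $H\colon\Set\to\Set$. A \emph{coalgebra} is a set $X$ of \emph{states} with a map $\xi\colon X\to HX$. A \emph{morphism} $h\colon(X,\xi)\to(Y,\zeta)$ is a map $h\colon X\to Y$ with $\zeta\cdot h=Hh\cdot\xi$. States $x,x'\in X$ are \emph{behaviourally equivalent}, written $x\sim x'$, if $h(x)=h(x')$ for some morphism $h$. (Asking for parallel morphisms with $f(x)=g(x')$ gives the same relation, by composing with their coequalizer.) For the finite powerset functor, $\sim$ is bisimilarity of transition systems, and for $HX=2\times X^A$ it is language equivalence of deterministic automata.

Throughout, $\xi\colon X\to HX$ is a finite coalgebra with $n=|X|\ge 2$ states; smaller coalgebras are already minimal. We use the following observation several times.

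\begin{remark}\label{rem:factor}
For maps $f$ and $g$ with domain $X$,
\[
  \ker g\subseteq\ker f\quad\text{implies}\quad\ker(Hg\cdot\xi)\subseteq\ker(Hf\cdot\xi).
\]
Indeed, put $r(g(x))=f(x)$ and extend $r$ arbitrarily to the codomain of $g$, which is possible since $X\ne\emptyset$. Then $f=r\cdot g$, and so $Hf=Hr\cdot Hg$.
\end{remark}

\section{Incremental Refinement for Zippable Functors}\label{sec:incr}

\begin{definition}[{\cite[Definition~5.1]{WDMS20}}]
The functor $H$ is \emph{zippable} if for all sets $U$ and $V$ the map
\[
  \op{unzip}=\fpair{H(U+\bang),\,H(\bang+V)}\colon H(U+V)\to H(U+1)\times H(1+V)
\]
is injective.
\end{definition}

The next lemma is the only place where this property is needed.

\begin{lemma}\label{lem:zip}
Let $H$ be zippable, and let $X/Q'$ arise from $X/Q$ by splitting a block $C$ into nonempty parts $S$ and $C\setminus S$. Then
\[
  \ker H\kappa_{Q'}=\ker H\kappa_Q\cap\ker H\chi_S^C.
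\]
\end{lemma}

\begin{proof}
We have $X/Q'=U+V$, where $U=(X/Q)\setminus\{C\}$ and $V=\{C\setminus S,\,S\}$. Identify $U+1$ with $X/Q$ by sending the extra point to $C$. Identify $1+V$ with $3$ by sending the extra point to $0$, $C\setminus S$ to $1$, and $S$ to $2$. Then $(U+\bang)\cdot\kappa_{Q'}=\kappa_Q$ and $(\bang+V)\cdot\kappa_{Q'}=\chi_S^C$, so
\[
  \op{unzip}\cdot H\kappa_{Q'}=\fpair{H\kappa_Q,\,H\chi_S^C}.
\]
Take kernels, using that $\op{unzip}$ is injective.
\end{proof}

The following is~\cite[Algorithm~7.7]{WDMS20} without its data structures. The blocks of $P$ are called \emph{subblocks}, and those of $Q$ \emph{compound blocks}.

\begin{algorithm}\label{alg}
Put $Q:=X\times X$ and $P:=\ker(H\bang\cdot\xi)$. While $P\ne Q$, do the following:
\begin{enumerate}
\item Choose $S\in X/P$ and $C\in X/Q$ with $S\subseteq C$ and $2\cdot|S|\le|C|$.
\item In $X/Q$, replace $C$ by $S$ and $C\setminus S$.
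\item Put $P:=P\cap\ker(H\chi_S^C\cdot\xi)$.
\end{enumerate}
Return $X/P$.
\end{algorithm}

\begin{proposition}\label{prop:correct}
Let $H$ be zippable. Then
\begin{equation}\label{eq:inv}
  P=\ker(H\kappa_Q\cdot\xi)\subseteq Q
\end{equation}
holds before every iteration of Algorithm~\ref{alg}, and the algorithm terminates with $P=Q=\mathord{\sim}$.
\end{proposition}

\begin{proof}
Initially \eqref{eq:inv} holds, as $X/Q$ is a singleton. Suppose that it holds and $P\ne Q$. Then some compound block contains two subblocks, and the smaller of them is an admissible choice of $S$. For any admissible choice, let $P',Q'$ be the values after the iteration. Since $S$ is a subblock, we have $P'\subseteq P\subseteq Q'$, and Lemma~\ref{lem:zip} gives $P'=\ker(H\kappa_{Q'}\cdot\xi)$. So \eqref{eq:inv} is preserved.

Each iteration adds a block to $X/Q$, so the loop ends. At that point $Q=\ker(H\kappa_Q\cdot\xi)$. Hence $[x]_Q\mapsto H\kappa_Q(\xi(x))$ is a well-defined coalgebra structure on $X/Q$. It makes $\kappa_Q$ a morphism, and therefore $Q\subseteq\mathord{\sim}$.

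Conversely, let $h\colon(X,\xi)\to(Y,\zeta)$ be a morphism. We show that $\ker h\subseteq Q$ throughout the run. This is trivial at the start. If it holds before an iteration, then Remark~\ref{rem:factor} yields
\[
  \ker h\subseteq\ker(\zeta\cdot h)=\ker(Hh\cdot\xi)\subseteq\ker(H\kappa_Q\cdot\xi)=P\subseteq Q'.
\]
Thus $\mathord{\sim}\subseteq Q$.
\end{proof}

In particular, the resulting coalgebra has no proper quotient: a morphism $g$ out of $X/Q$ satisfies $\ker(g\cdot\kappa_Q)\subseteq Q$ and so is injective.

\section{Refinement Interfaces}\label{sec:interface}

To speak of run-time, we need an input format and a way of evaluating $H\chi_S^C\cdot\xi$. We recall both from~\cite[Section~6]{WDMS20}, writing $\Bag Y$ for the set of finite multisets (\emph{bags}) over $Y$.

\begin{definition}
An \emph{encoding} of $H$ is a set $A$ of \emph{labels} together with a map $\flat\colon HY\to\Bag(A\times Y)$ for each set $Y$. The coalgebra $\xi$ has one \emph{edge} $x\xrightarrow{a}y$ for each occurrence of $(a,y)$ in $\flat(\xi(x))$. Its number of edges is denoted by $m$. As an input, $\xi$ is given by its edges and the values $H\bang(\xi(x))\in H1$.
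\end{definition}

\begin{definition}
A \emph{refinement interface} for $H$ and $\flat$ consists of a set $W$ of \emph{weights} and functions
\[
  \op{init}\colon H1\times\Bag A\to W,\qquad
  \op{update}\colon\Bag A\times W\to W\times H3\times W
\]
with the following property. For every finite set $Y$ there are maps $w(C)\colon HY\to W$, one for each $C\subseteq Y$, such that for all $t\in HY$ and $S\subseteq C\subseteq Y$,
\begin{align*}
  \op{init}\big(H\bang(t),\,\op{fil}_Y(\flat(t))\big)&=w(Y)(t),\\
  \op{update}\big(\op{fil}_S(\flat(t)),\,w(C)(t)\big)&=\big(w(S)(t),\,H\chi_S^C(t),\,w(C\setminus S)(t)\big).
\end{align*}
Here $\op{fil}_S$ keeps the pairs $(a,y)$ with $y\in S$ and returns the bag of their labels.
\end{definition}

\begin{notation}
For $x\in X$, let $\ell_S(x)$ be the bag of labels of the edges from $x$ into $S$, and put $w_C(x)=w(C)(\xi(x))$ and $v_S^C(x)=H\chi_S^C(\xi(x))$. The axioms then read
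\begin{align}
  \op{init}\big(H\bang(\xi(x)),\,\ell_X(x)\big)&=w_X(x),\label{eq:init}\\
  \op{update}\big(\ell_S(x),\,w_C(x)\big)&=\big(w_S(x),\,v_S^C(x),\,w_{C\setminus S}(x)\big).\label{eq:update}
\end{align}
We write $\pi_2$ for the middle component of a triple. Taking $S=\emptyset$ in \eqref{eq:update} gives $\pi_2(\op{update}(\emptyset,w_C(x)))=v_\emptyset^C(x)$.
\end{notation}

\begin{example}
For systems weighted in an abelian group, the labels are the edge weights, and $w_C(x)$ is the pair of the total weights from $x$ into $X\setminus C$ and into $C$. The value $v_S^C(x)$ is the triple of the total weights into $X\setminus C$, $C\setminus S$ and $S$. Weights can cancel, so $v_S^C(x)=v_\emptyset^C(x)$ may hold even though $x$ has edges into $S$.
\end{example}

\begin{assumption}[{\cite[Assumption~6.9]{WDMS20}}]\label{ass}
The functor $H$ is zippable and comes with a refinement interface whose functions run in linear time, that is, in time $\CO(1+k)$ on a bag of size $k$. The set $H3$ carries a linear order with constant-time comparison.
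\end{assumption}

As in~\cite{WDMS20}, bags are represented as lists, and operations on integers and pointers take constant time.

\section{Efficient Partition Refinement}\label{sec:efficient}

Assumption~\ref{ass} is in force for the rest of the paper.

\subsection{The Concrete Algorithm}\label{sec:concrete}
The partitions are stored as in~\cite{PT87}. A subblock is a doubly linked list of states together with its size, and a compound block is a doubly linked list of subblocks. Each state points to its subblock, and each subblock to its compound block. One more doubly linked list holds the compound blocks that have at least two subblocks. Creating a block, moving a state or a subblock, and deleting an empty block then take constant time.

The test $P\ne Q$ and Steps~(1) and~(2) of Algorithm~\ref{alg} also take constant time. We check that the last-mentioned list is nonempty, let $C$ be its head, and move the smaller of the first two subblocks of $C$ to a new compound block. The analysis below is valid for any other admissible choice of $S$ too.

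For each state $y$ we precompute the list $\op{pred}(y)$ of its incoming edges. Each state $x$ also has a field $\op{key}[x]$ and an initially empty list $\op{toSub}[x]$. Finally, every edge points to a \emph{cell} containing a weight.

\begin{definition}
The \emph{cell invariant} says that two edges point to the same cell iff they have the same source and their targets lie in the same compound block, and that the cell of an edge from $x$ into $D\in X/Q$ contains $w_D(x)$.
\end{definition}

Figure~\ref{fig:code} shows the initialization and the routine \textsc{Split} that performs Step~(3). To \emph{group} a set of states means to partition it according to $\op{key}$.

\begin{figure}[ht]
\begin{flushleft}
\textsc{Initialization}
\begin{algorithmic}[1]
\For{$x\in X$}
  \State $w:=\op{init}(H\bang(\xi(x)),\ell_X(x))$
  \State let the edges leaving $x$ point to one new cell containing $w$
  \State $\op{key}[x]:=\pi_2(\op{update}(\emptyset,w))$
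\EndFor
\State $X/P:=\{X\}$; $X/Q:=\{X\}$; \textsc{Refine}$(X)$
\end{algorithmic}

\medskip
\textsc{Split}$(S)$
\begin{algorithmic}[1]
\State \textbf{for} $y\in S$ and $e\in\op{pred}(y)$ \textbf{do} add $e$ to $\op{toSub}[x]$, where $x$ is the source of $e$
\State $Z:=\emptyset$
\For{each $x$ with $\op{toSub}[x]\ne\emptyset$}
  \State $c:=$ the cell of the edges in $\op{toSub}[x]$; $w:=$ the content of $c$
  \State $(w',\op{key}[x],w''):=\op{update}(\text{labels of }\op{toSub}[x],\,w)$
  \State \textbf{if} $\op{key}[x]\ne\pi_2(\op{update}(\emptyset,w))$ \textbf{then} add $x$ to $Z$
  \State store $w''$ in $c$
  \State let the edges in $\op{toSub}[x]$ point to one new cell containing $w'$
  \State $\op{toSub}[x]:=\emptyset$
\EndFor
\State \textsc{Refine}$(Z)$
\end{algorithmic}

\medskip
\textsc{Refine}$(Z)$
\begin{algorithmic}[1]
\For{each $B\in X/P$ that meets $Z$}
  \State group $B\cap Z$
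  \State move each group from $B$ to a new subblock of the same compound block
  \State delete $B$ if it has become empty
\EndFor
\end{algorithmic}
\end{flushleft}
\caption{The implementation of Algorithm~\ref{alg}.}
\label{fig:code}
\end{figure}

The states visited by the loop in line~3 of \textsc{Split} are recorded during line~1, at the moment when their lists become nonempty. In the same way, \textsc{Refine} finds the blocks $B$ and the sets $B\cap Z$ in one pass over $Z$, using a temporary list attached to each subblock. So neither loop inspects states or blocks that it does not process.

\subsection{Correctness}

\begin{lemma}\label{lem:split}
\textsc{Initialization} computes the initial values of Algorithm~\ref{alg} and establishes the cell invariant. In every iteration, \textsc{Split}$(S)$ performs Step~(3) and re-establishes the cell invariant for the new partition $X/Q$.
\end{lemma}

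\begin{proof}
After \textsc{Initialization}, the cell invariant holds by~\eqref{eq:init}, and $\op{key}=v_\emptyset^X$. The maps $\chi_\emptyset^X$ and $\bang$ have the same kernel. By Remark~\ref{rem:factor}, applied in both directions, \textsc{Refine}$(X)$ therefore produces $P=\ker(H\bang\cdot\xi)$.

Now consider an iteration, with $P$ and $Q$ denoting the values at its start, and let $x\in X$.

Suppose first that $x$ has edges into $S$. These edges form $\op{toSub}[x]$. They share a cell, which contains $w_C(x)$ and is used by no other state. By~\eqref{eq:update}, line~5 computes $(w_S(x),v_S^C(x),w_{C\setminus S}(x))$, and line~6 compares $v_S^C(x)$ with $v_\emptyset^C(x)$. Lines~7 and~8 provide the edges from $x$ into $C\setminus S$ and into $S$ with separate cells of the required content.

Suppose next that $x$ has no edge into $S$. Then $\ell_S(x)=\ell_\emptyset(x)$, so the instances of~\eqref{eq:update} for $S$ and for $\emptyset$ have the same left-hand side. Hence
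\[
  w_{C\setminus S}(x)=w_C(x)\qquad\text{and}\qquad v_S^C(x)=v_\emptyset^C(x).
\]
By the first equation, the cell of $x$ for $C$, if there is one, is already correct for $C\setminus S$. Cells for other compound blocks are never touched, so the cell invariant is re-established.

The two cases together show that
\[
  Z=\{x\in X\mid v_S^C(x)\ne v_\emptyset^C(x)\},
\]
and that $\op{key}=v_S^C$ on $Z$. Since $Q\subseteq\ker\chi_\emptyset^C$, Remark~\ref{rem:factor} and~\eqref{eq:inv} imply that $v_\emptyset^C$ is constant on each $B\in X/P$. Thus $v_S^C$ takes this constant value on $B\setminus Z$ and only other values on $B\cap Z$. The classes of $v_S^C$ within $B$ are therefore the groups of $B\cap Z$ and, if nonempty, the set $B\setminus Z$. These are the blocks that \textsc{Refine}$(Z)$ produces.
\end{proof}

\subsection{Efficiency}
We group by the mergesort of Munro and Spira~\cite{MS76}, which is cheap when the groups are large.

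\begin{lemma}\label{lem:sort}
A set of $k$ states that falls into groups of sizes $k_1,\dots,k_r$ can be grouped in time $\CO\big(\sum_{j=1}^r k_j\cdot(1+\log(k/k_j))\big)$.
\end{lemma}

\begin{proof}
Put the states in an array. The following recursion returns the groups of an array segment, as a list sorted by key. A segment of length one is a single group. A longer segment is halved, and the lists returned for the halves are merged. When the two leading groups have the same key, they are concatenated, in constant time.

Each step of a merge outputs one group. So, apart from its recursive calls, a call takes constant time for each distinct key in its segment. At depth $i\le\lceil\log k\rceil$ there are at most $2^i$ segments, and they are disjoint. The $j$-th key thus occurs in at most $\min(2^i,k_j)$ of them. Cutting the sum after $i=\lfloor\log k_j\rfloor$, we bound the total number of segments in which it occurs by
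\[
  \sum_{i=0}^{\lceil\log k\rceil}\min(2^i,k_j)
  \le 2k_j+k_j\cdot\big(\lceil\log k\rceil-\lfloor\log k_j\rfloor\big)
  \le k_j\cdot\Big(4+\log\frac{k}{k_j}\Big).\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem~7.16]{WDMS20}}]\label{thm:main}
Let $H\colon\Set\to\Set$ be zippable and have a linear-time refinement interface (Assumption~\ref{ass}). For every $H$-coalgebra with $n$ states and $m$ edges, Algorithm~\ref{alg}, implemented as above, computes the quotient modulo behavioural equivalence in time $\CO((m+n)\cdot\log n)$.
\end{theorem}

\begin{proof}
The output is correct by Proposition~\ref{prop:correct} and Lemma~\ref{lem:split}. For the run-time, put $d(x)=1+|\op{pred}(x)|$ and consider the potential
\[
  \Phi=\sum_{x\in X}d(x)\cdot\log\big|[x]_Q\big|\;+\;\sum_{x\in X}\log\big|[x]_P\big|.
\]
For $X/P=X/Q=\{X\}$ its value is $(m+2n)\cdot\log n$. Blocks only shrink, so no summand ever increases, and $\Phi\ge0$.

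\emph{The second sum pays for grouping.} Let \textsc{Refine}$(Z)$ turn $P$ into $P'$. A state $x\in Z$ is grouped within a subset of $[x]_P$, and its group becomes $[x]_{P'}$. By Lemma~\ref{lem:sort}, the call takes time
\[
  \CO\Big(1+|Z|+\sum_{x\in Z}\big(\log\big|[x]_P\big|-\log\big|[x]_{P'}\big|\big)\Big)=\CO(1+|Z|+\Delta),
\]
where $\Delta$ is the decrease of the second sum.

\emph{The first sum pays for the rest of an iteration.} Apart from \textsc{Refine}, an iteration takes constant time for each state of $S$ and each edge into $S$, since $\op{update}$ runs in linear time. Also, $|Z|$ is at most the number of edges into $S$. So the whole iteration takes time $\CO(\sum_{y\in S}d(y)+\Delta)$. Step~(2) at least halves $[y]_Q$ for every $y\in S$, which decreases the first sum by at least $\sum_{y\in S}d(y)$.

Hence the time for each iteration is at most a constant times the decrease of $\Phi$. The initialization, including the computation of $\op{pred}$, takes time $\CO(m+n+\Delta)$. The total is $\CO(m+n+(m+2n)\cdot\log n)$.
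\end{proof}

This completes the proof. For comparison with~\cite{WDMS20}, we add that the bound also holds for the implementation given there.

\begin{remark}\label{rem:pmc}
That implementation differs from ours in two respects, neither of which affects the partitions. First, it evaluates $v_\emptyset^C$ once per subblock rather than once per state. Second, it groups a set by computing in linear time a \emph{candidate} key, which is the key of a strict majority whenever there is such a majority~\cite{BM91}. It then sorts the states with other keys by an arbitrary $\CO(k\cdot\log k)$ algorithm.

Only the cost of this sorting is not covered above. It is $\CO(n\cdot\log n)$ in the initialization. For the iterations, the count of~\cite{VF10} and~\cite[Lemma~7.14]{WDMS20} can be put as follows. Call $x\in B\cap Z$ \emph{mixed} if it has an edge into $C\setminus S$, and let $b$ be the number of mixed states in $B\cap Z$. Every other $x\in B\cap Z$ has $\ell_S(x)=\ell_C(x)$, and hence $\op{key}[x]=v_C^C(x)$ by~\eqref{eq:update}. This value is constant on $B$ by Remark~\ref{rem:factor} and~\eqref{eq:inv}. If these other states form a strict majority, their key is the candidate; if not, $|B\cap Z|\le 2b$. So at most $2b$ states are sorted, in time $\CO(b\cdot\log n)$. A mixed state has edges into both $S$ and $C\setminus S$. Thus, each time a state is mixed, the number of compound blocks into which it has edges grows. This number never decreases and is bounded by the out-degree. Hence the values $b$ sum to at most $m$ over the whole run, and sorting takes time $\CO(m\cdot\log n)$.
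\end{remark}

\section{Conclusions and Further Work}

We have derived the generic $\CO((m+n)\cdot\log n)$ bound from the definition of zippability, one invariant on cells, and one potential. The instances obtained from it in~\cite{WDMS20}, and the reduction for composite functors given there, apply unchanged. The results of~\cite[Sections~4 and~5]{WDMS20} on other categories and other ways of selecting blocks are more general than the main theorem requires, and we have not reproved them.

Since the run ends with $P=Q=\mathord{\sim}$, subtracting the final value of $\Phi$ gives the finer bound
\[
  \CO\Big(m+n+\sum_{x\in X}d(x)\cdot\log\frac{n}{|[x]_\sim|}\Big),
\]
which has the same form as Hopcroft's inequality in~\cite{SKKMH24} and includes all sorting. It would be interesting to know whether the fusing mergesort is competitive with majority candidates in practice. The proof also seems small enough to be machine-checked together with its complexity analysis.

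\end{document}
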